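\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fr{\mathfrak{r}}
\newcommand\fs{\mathfrak{s}}
\newcommand\ft{\mathfrak{t}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Polar actions and restricted roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
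We give a short proof of the theorem of Kollross and Kollross--Lytchak that a non-trivial polar action on
an irreducible compact symmetric space of rank greater than one has flat, embedded sections. Flatness
follows from a dimension count at a single point. No classification result, no building theory and no
information on singular orbits is used.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let a compact Lie group act by isometries on a complete Riemannian manifold. A {\em section} is a complete
connected immersed submanifold which meets each orbit and is perpendicular to the orbits wherever it meets
them. The action is {\em polar} if it has a section, and {\em hyperpolar} if it has a flat one. The purpose
of this article is to explain, by linear algebra, why the two notions agree on irreducible compact
symmetric spaces of higher rank.

The model example is the conjugation action of a compact connected Lie group on itself, whose sections are
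the maximal tori. Curved sections occur in rank one: the diagonal torus acts polarly on $\C{\rm P}^n$ with
section $\R{\rm P}^n$. All polar actions on compact rank one spaces were studied by Podest\`a and
Thorbergsson~\cite{pth1}.

In higher rank, hyperpolarity was first established for actions with a fixed point by
Br\"uck~\cite{brueck}, and for Hermitian spaces by Podest\`a and Thorbergsson~\cite{pth2}, Biliotti and
Gori~\cite{bg}, and Biliotti~\cite{biliotti}, who conjectured it in general. Kollross~\cite{k07} proved it
for all compact symmetric spaces with simple isometry group. His proof bounds the cohomogeneity and then
descends through the maximal subgroups of the isometry group, case by case.

Lytchak~\cite{lytchak} treated polar foliations of codimension at least three. He reduced the problem to
spherical sections by means of Wilking's dual foliation~\cite{wilking} and then applied the theory of Tits
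buildings. Building on this and on~\cite{k07,k09}, Kollross and Lytchak~\cite{kl} completed the proof of
Biliotti's conjecture. Recently Wiesendorf~\cite{wiesendorf} settled the case of foliations of codimension
two. He starts from Lytchak's reduction, extends a distribution of curvature kernels across the singular
leaves, and shows that it is normal to the dual leaves. Together, \cite{lytchak} and \cite{wiesendorf} give
a second route to the following theorem. We prove it directly.

\begin{maintheorem}\label{Main}
Let $M$ be an irreducible symmetric space of compact type and of rank at least two. If a non-trivial closed
connected group~$H$ of isometries acts polarly on~$M$, then every section is a flat, compact, embedded
submanifold of~$M$.
\end{maintheorem}

The space $M$ need not be simply connected. A compact symmetric space with simple isometry group is
irreducible, so Theorem~\ref{Main} contains the main theorem of~\cite{k07}, which is Theorem~1 there. It
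also covers compact simple Lie groups, as in~\cite{kl}. We do not rederive the list of acting groups given
in Theorem~2 of~\cite{k07}.

The idea is as follows. A curved section gives rise to a copy of $\mathfrak{sl}_2(\C)$ orthogonal to the Lie
algebra~$\fh$ of~$H$. For a nilpotent element $e$ of this copy, $\fh_\C$ is isotropic with respect to the
skew form $\ip{e}{[X,Y]}$. But $\fh$ also has to fill the normal space of the section, and a dimension count
shows that there is only just enough room for this. The resulting equalities (Lemma~\ref{Key}) split the
restricted root system of~$M$ into orthogonal parts, unless it has rank one.

Both conclusions of Lemma~\ref{Key} have predecessors for sections of constant positive curvature.
Part~(i) corresponds to the integrality statement for Jacobi operators of Liu and Radeschi
\cite[Lemma~4.2]{lr}. For two-dimensional sections, part~(ii) is \cite[Proposition~4.1]{wiesendorf}, proved
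there from the Ricci equation. The comparison of ranks that we use is the familiar test for a nilpotent
element to be even, see~\cite{cm}. What is new here is that one inequality gives both statements for an
arbitrary section, and that together they imply flatness with no global argument.

Since the proof of flatness takes place at one point, it does not really need a group.

\begin{maintheorem}\label{Local}
Let $M$ be as in Theorem~\ref{Main} and let $L \subset M$ be a submanifold of positive dimension with flat
normal bundle. If every normal space of~$L$ is the tangent space of a totally geodesic submanifold of~$M$,
then these totally geodesic submanifolds are flat.
\end{maintheorem}

Regular leaves of polar foliations have flat normal bundle, see e.g.\ \cite[Section~2.2]{wiesendorf}. Thus
Theorem~\ref{Local} recovers the hyperpolarity statements of \cite[Theorem~1.1]{lytchak} and
\cite[Theorem~A]{wiesendorf}.

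Section~\ref{Prelim} fixes notation and recalls standard facts. The dimension count is carried out in
Section~\ref{Count}, and flatness is deduced from it in Section~\ref{Flat}. In Section~\ref{Embedded} we
show that flat sections are embedded and complete the proof of Theorem~\ref{Main}.
Section~\ref{Foliations}, which is not needed for Theorem~\ref{Main}, contains the proof of
Theorem~\ref{Local}.

\section{Preliminaries}\label{Prelim}

\subsection{Notation}

We refer to~\cite{helgason} for the theory of symmetric spaces. Throughout, $M$ is an irreducible symmetric
space of compact type and $G$ is the identity component of its isometry group. A point $o \in M$ determines
an involution $\theta$ of the compact semisimple Lie algebra~$\fg$, with eigenspace decomposition
$\fg = \fk \oplus \fp$. We write $X = X_\fk + X_\fp$ and identify $\fp$ with $T_oM$, so that the Killing
field of $X$ has the value $X_\fp$ at~$o$.

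Let $\ip{\cdot}{\cdot}$ be the negative of the Killing form. As $M$ is irreducible, we may assume after
scaling that it induces the metric of~$M$. We extend it complex bilinearly to~$\fg_\C$ and denote
conjugation with respect to~$\fg$ by a bar. Thus $\ip{X}{\bar X} > 0$ for $X \neq 0$. The centralizer of a
set~$A$ in a subspace~$W$ is denoted by $Z_W(A)$.

\subsection{Restricted roots}\label{Roots}

Let $\nu \subseteq \fp$ be a Lie triple system, that is, the tangent space of a totally geodesic
submanifold through~$o$. This submanifold is flat if and only if $\nu$ is abelian. Put
\[
\fs = \nu \oplus [\nu,\nu], \qquad \fm = \fs^\perp \subseteq \fg, \qquad V = \fm \cap \fp .
\]
Then $\fs$ is a subalgebra, $[\fs,\fm] \subseteq \fm$, both $\fs$ and $\fm$ are $\theta$-invariant, and
$\fp = \nu \oplus V$.

Choose a maximal abelian subspace $\fa \subseteq \nu$. Then $\fs_\C$ is the direct sum of the spaces
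\[
\fs_\lambda = \{ X \in \fs_\C \mid [u,X] = i \ip{\lambda}{u} X \text{ for all } u \in \fa \},
\qquad \lambda \in \fa .
\]
The {\em roots} of $\fs$ are the vectors $\lambda \neq 0$ with $\fs_\lambda \neq 0$. They form a set
$\Delta_\fs \subset \fa$, which is empty only if $\nu$ is abelian.

Let $\lambda \in \Delta_\fs$. The antilinear involution $X \mapsto -\theta \bar X$ preserves $\fs_\lambda$.
Hence $\fs_\lambda$ is spanned by non-zero vectors of the form $e = z + ix$ with $z \in \nu$ and
$x \in [\nu,\nu]$. For such a vector we have $\bar e \in \fs_{-\lambda}$. The bracket
$[e,\bar e] = -2i[z,x]$ lies in $i\nu$ and commutes with~$\fa$, so it lies in $i\fa$. Taking scalar products
with elements of~$\fa$ gives $[e,\bar e] = i \ip{e}{\bar e} \lambda$. Therefore
\[
\fr = \R\lambda + \R z + \R x
\]
is a $\theta$-invariant subalgebra of~$\fs$, and $\fr_\C = \C\lambda + \C e + \C \bar e$ is isomorphic to
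$\mathfrak{sl}_2(\C)$, with $\lambda$ semisimple and $e$ nilpotent. We call $\fr$ a {\em root subalgebra}
belonging to~$\lambda$. Since $Z_\nu(\fa) = \fa$, the span of $\fa$ and of all root subalgebras
contains~$\nu$.

Applied to $\fp$ and a maximal abelian subspace $\fb \subseteq \fp$, this construction gives the restricted
root system $\Delta \subset \fb$ of~$M$, with root spaces $\fg_\mu$. We have $\dim \fb = \rk M$. It is
standard that $\Delta$ spans $\fb$ and is {\em irreducible}, meaning that it is not the union of two
non-empty mutually orthogonal subsets. (A vector of $\fb$ orthogonal to $\Delta$ would be central. The root
spaces of two such subsets would generate commuting $\theta$-invariant ideals, which the irreducibility
of~$M$ forbids.)

\subsection{A consequence of polarity}

Let $H \subseteq G$ be a closed subgroup acting polarly with section~$\Sigma$. We need two basic facts:
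$\Sigma$ is totally geodesic, and at a point of a principal orbit its tangent space is the full normal
space of the orbit. See~\cite{pt} or \cite[Section~1.1]{topics}. We take $o \in \Sigma$ in a principal orbit
and apply the above notation to $\nu = T_o\Sigma$. Thus
\[
\Sigma = \exp(\nu) \cdot o, \qquad V = T_o(H \cdot o).
\]
The next lemma is the easy direction of a well-known criterion for polarity, see \cite{gorodski},
\cite{hptt}.

\begin{lemma}\label{Criterion}
We have $\fh \subseteq \fm$, and the map $X \mapsto X_\fp$ sends $\fh$ onto~$V$.
\end{lemma}

\begin{proof}
The second assertion just says that $V = T_o(H \cdot o)$, and it implies $\fh \perp \nu$. Let $X \in \fh$
and $y,z \in \nu$. The transvections $\exp(ty)$ preserve $\Sigma$, and the Killing field of $X$ is
perpendicular to~$\Sigma$. Hence $\ip{\Ad(\exp(-ty))X}{z} = 0$ for all~$t$. Differentiation at $t=0$ gives
$\ip{X}{[y,z]} = 0$.
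\end{proof}

\section{Root subalgebras of a section}\label{Count}

We keep the notation of Lemma~\ref{Criterion}.

\begin{lemma}\label{Key}
Let $\fr$ be a root subalgebra of $\fs$ belonging to~$\lambda$.
\begin{enumerate}
\item[(i)] Every irreducible $\fr_\C$-submodule of $\fm_\C$ contains a non-zero vector commuting
with~$\lambda$.
\item[(ii)] Every vector of $V$ which commutes with $\lambda$ commutes with~$\fr$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e \in \fr_\C$ be as in Section~\ref{Roots}. We write $\rk(e)$ and $\rk(\lambda)$ for the ranks of
$\ad e$ and $\ad \lambda$ on~$\fm_\C$. Since $\fh$ is a subalgebra orthogonal to~$\fs$, we have
\begin{equation}\label{Isotropic}
[\fh,\fh] \perp \fr .
\end{equation}
Consider the skew-symmetric form
\[
\omega(X,Y) = \ip{[e,X]}{Y} = \ip{e}{[X,Y]}
\]
on $\fm_\C$. Its radical is $N = Z_{\fm_\C}(e)$, so $\fm_\C/N$ is a symplectic vector space of dimension
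$\rk(e)$. By~\eqref{Isotropic} the image of $\fh_\C$ in this space is isotropic. Hence
\begin{equation}\label{Half}
2 \dim \big( \fh_\C / (\fh_\C \cap N) \big) \le \rk(e).
\end{equation}

Let $X \in \fh_\C \cap N$. Using $[e,X] = 0$, the Jacobi identity and~\eqref{Isotropic}, we find
\[
\ip{[\bar e,X]}{[e,\bar X]} = -\ip{[e,[\bar e,X]]}{\bar X} = -\ip{[e,\bar e]}{[X,\bar X]} = 0 .
\]
The left hand side is the squared Hermitian norm of $[\bar e,X]$. So $X$ commutes with both $e$ and
$\bar e$, hence with~$\fr$. As $\fr$ is $\theta$-invariant, $X_\fp$ commutes with $\fr$ as well. The
surjection $\fh_\C \to V_\C$ therefore induces a surjection from $\fh_\C/(\fh_\C \cap N)$ onto
$V_\C / Z_V(\fr)_\C$, and~\eqref{Half} yields
\begin{equation}\label{Lower}
2 \big( \dim V - \dim Z_V(\fr) \big) \le \rk(e).
\end{equation}

On the other hand, $\ad \lambda$ is skew-symmetric on $\fm = (\fm \cap \fk) \oplus V$ and maps each of the
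two summands into the other. Its restrictions to the two summands thus have the same rank, so
\begin{equation}\label{Upper}
\rk(\lambda) = 2 \big( \dim V - \dim Z_V(\lambda) \big).
\end{equation}

Now decompose $\fm_\C$ into irreducible $\fr_\C$-modules. On a summand of dimension~$d$, the kernel of $e$
is a line. The kernel of $\lambda$ is a line if $d$ is odd and is zero if $d$ is even. Hence
$\rk(\lambda) = \rk(e) + n$, where $n$ is the number of summands of even dimension. Combining this
with~\eqref{Lower} and~\eqref{Upper}, we obtain
\[
n + 2 \big( \dim Z_V(\lambda) - \dim Z_V(\fr) \big) \le 0 .
\]
Both terms are non-negative, because $Z_V(\fr) \subseteq Z_V(\lambda)$. So both vanish, which proves (i)
and~(ii).
\end{proof}

\section{Flatness of sections}\label{Flat}

\begin{proposition}\label{Trichotomy}
If $\nu$ is not abelian, then $\rk M = 1$ or $V = 0$.
\end{proposition}

\begin{proof}
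Extend $\fa$ to a maximal abelian subspace $\fb$ of~$\fp$. Since $\ad \fa$ preserves $\fs$ and $\fm$, the
components in $\nu$ and $V$ of an element of $\fb$ both commute with~$\fa$. The first of them then lies
in~$\fa$, so $\fb = \fa \oplus (\fb \cap V)$. By Lemma~\ref{Key}~(ii), $\fb \cap V$ commutes with every root
subalgebra. Hence it commutes with~$\nu$, and so with~$\fs$.

It follows that $\ad \fb$ preserves $\fs$ and~$\fm$, and that $\fs_\lambda \subseteq \fg_\lambda$ for all
$\lambda \in \fa$. Put $\fm_\mu = \fg_\mu \cap \fm_\C$ for $\mu \in \fb$, and let $\Delta_\fm$ be the set of
those $\mu \neq 0$ with $\fm_\mu \neq 0$. Then $\fm_\C$ is the sum of the $\fm_\mu$, and
\[
\Delta = \Delta_\fs \cup \Delta_\fm, \qquad \Delta_\fs \neq \emptyset .
\]
We claim that
\begin{equation}\label{Claim}
\text{any $\lambda \in \Delta_\fs$ and $\mu \in \Delta_\fm$ are proportional or orthogonal.}
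\end{equation}

Assume they are not proportional, and let $w \neq 0$ be the component of $\mu$ orthogonal to~$\lambda$. Let
$\fr$ be a root subalgebra belonging to~$\lambda$. Since
$\fr_\C \subseteq \C\lambda + \fg_\lambda + \fg_{-\lambda}$, the vector $w \in \fb$ commutes with~$\fr$, and
\[
U = \bigoplus_{t \in \R} \fm_{w + t\lambda}
\]
is an $\fr_\C$-module. It contains $\fm_\mu$, and the kernel of $\ad\lambda$ on $U$ is~$\fm_w$.

Let $X \in \fm_w$. Then $X_\fp \in V_\C$ commutes with~$\lambda$, hence with $\fr$ by Lemma~\ref{Key}~(ii).
The $\fk$-component of the equation $[w,X] = i|w|^2 X$ reads $[w,X_\fp] = i|w|^2 X_\fk$, so $X_\fk$ commutes
with $\fr$ too. Thus $\fr$ acts trivially on~$\fm_w$. By Lemma~\ref{Key}~(i), every irreducible summand of
$U$ contains a non-zero vector of~$\fm_w$, and is therefore trivial. In particular $[\lambda,\fm_\mu] = 0$,
that is, $\ip{\lambda}{\mu} = 0$. This proves~\eqref{Claim}.

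Suppose some $\lambda \in \Delta_\fs$ is proportional to some $\mu \in \Delta_\fm$. Apply~\eqref{Claim} to
$\lambda$ and the elements of~$\Delta_\fm$, and to $\mu$ and the elements of~$\Delta_\fs$. This shows that
every root in $\Delta$ lies on the line $\R\lambda$ or is orthogonal to it. Since $\Delta$ is irreducible
and spans~$\fb$, we get $\fb = \R\lambda$ and $\rk M = 1$.

Otherwise $\Delta_\fs \perp \Delta_\fm$ by~\eqref{Claim}, and irreducibility forces
$\Delta_\fm = \emptyset$. Then $V$ commutes with~$\fb$, so $V \subseteq \fb$. But $\fb$ is spanned by
$\Delta = \Delta_\fs \subset \nu$, and $V \perp \nu$. Hence $V = 0$.
\end{proof}

\begin{remark}
The first alternative occurs for the torus action on $\C{\rm P}^n$, $n \ge 2$. There
$\Delta_\fs = \{\pm\lambda\}$ and $\Delta_\fm = \{\pm\lambda, \pm 2\lambda\}$.
\end{remark}

\section{Embeddedness of sections}\label{Embedded}

The following fact is due to Heintze, Palais, Terng and Thorbergsson \cite[Corollary~2.12]{hptt}. We
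include a proof to keep the article self-contained.

\begin{proposition}\label{Torus}
If $\nu$ is abelian, then $\exp(\nu)$ is a compact subgroup of~$G$.
\end{proposition}

\begin{proof}
The closure $T$ of $\exp(\nu)$ is a torus. Conjugation by the geodesic symmetry at~$o$ inverts the elements
of $\exp(\nu)$, hence those of~$T$. So the Lie algebra $\ft$ of $T$ lies in~$\fp$, and
$\ft = \nu \oplus \ft'$ with $\ft' = \ft \cap V$.

Let $w \in \ft'$ and choose $X \in \fh$ with $X_\fp = w$. For $y \in \nu$, the vector $[X,y] = [X_\fk,y]$
lies in $\fm \cap \fp = V$. It is orthogonal to~$\fh$, because $\ip{[X,y]}{Y} = -\ip{y}{[X,Y]} = 0$ for
$Y \in \fh$. Since $\fh$ projects onto~$V$, it is zero. Thus $X$ is fixed by $\Ad(\exp\nu)$, hence by
$\Ad(T)$. In particular $[X_\fk,w] = [X,w] = 0$, and so
\[
\exp(w) \cdot o = \exp(w)\exp(X_\fk) \cdot o = \exp(X) \cdot o \in H \cdot o .
\]
As $H \cdot o$ is a closed submanifold, the closure $T'$ of $\exp(\ft')$ also satisfies
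$T' \cdot o \subseteq H \cdot o$. The Lie algebra of $T'$ therefore lies in $\ft \cap V$, so it
equals~$\ft'$.

Consequently $\ft'$ is spanned by elements of the lattice $\Gamma = \ker(\exp \colon \ft \to T)$. For
$u \in \Gamma$ the eigenvalues of $\ad u$ lie in $2\pi i\Z$, so the Killing form takes values in $4\pi^2\Z$
on $\Gamma \times \Gamma$. Hence the orthogonal complement $\nu$ of $\ft'$ in $\ft$ is spanned by elements
of $\Gamma$ as well, and $\exp(\nu)$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $\Sigma$ be a section and let $o \in \Sigma$ lie in a principal orbit. Since $H$ is a non-trivial
connected group of isometries, its principal orbits have positive dimension, so $V \neq 0$. As
$\rk M \ge 2$, Proposition~\ref{Trichotomy} shows that $\nu$ is abelian. Hence $\Sigma$ is flat. By
Proposition~\ref{Torus}, $\Sigma = \exp(\nu) \cdot o$ is an orbit of a compact group, and thus a compact
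embedded submanifold.
\end{proof}

\section{Submanifolds with flat normal bundle}\label{Foliations}

\begin{proof}[Proof of Theorem~\ref{Local}]
Let $o \in L$ and let $\nu$ be the normal space of $L$ at~$o$, so that $V = T_oL \neq 0$. The proof of
Proposition~\ref{Trichotomy} uses the group only through Lemma~\ref{Key}. The proof of that lemma uses only
that $\fh$ is a linear subspace of $\fm$ which projects onto $V$ and satisfies~\eqref{Isotropic}. So it
suffices to construct such a subspace for each root subalgebra~$\fr$. Let $y,z$ be a basis of
$\fr \cap \fp$. Then $y$, $z$, $[y,z]$ is a basis of~$\fr$.

Denote by $A_a$ the shape operator of $L$ in the direction $a \in \nu$, and recall that the curvature
tensor of $M$ is $R(a,b)c = -[[a,b],c]$. Fix $v \in V$ and put $\varphi(a) = -A_a v$. Extend
$a,b,c \in \nu$ to normal fields, parallel for the normal connection, along a curve in $L$ with initial
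velocity~$v$. By hypothesis $R(a,b)c$ is again a normal field. Since $\nabla R = 0$, the tangential part of
its derivative gives
\[
\varphi([[a,b],c]) = [[\varphi(a),b],c] + [[a,\varphi(b)],c] + [[a,b],\varphi(c)] ,
\]
where the right hand side lies in $V$ because $[\fs,\fm] \subseteq \fm$. Setting
$\varphi([y,z]) = [\varphi(y),z] + [y,\varphi(z)]$, we thus obtain a derivation of $\fr$ with values in the
$\fr$-module~$\fm$. By Whitehead's lemma, every derivation of a semisimple Lie algebra into a
finite-dimensional module is inner. So there is $X \in \fm$ with $[X,a] = -A_a v$ for $a \in \fr \cap \fp$.
As $A_a v \in \fp$, we may replace $X$ by~$X_\fk$.

Doing this for a basis of~$V$, we get a linear map $V \to \fm \cap \fk$, $v \mapsto X_v$, with
$[a,X_v] = A_a v$ for all $a \in \fr \cap \fp$. Let $\fh = \{ v + X_v \mid v \in V \}$. For $v,w \in V$, the
bracket $B = [v + X_v, w + X_w]$ satisfies
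\[
\ip{a}{B} = \ip{A_a v}{w} - \ip{v}{A_a w} = 0 \qquad \text{for } a \in \fr \cap \fp,
\]
and, by the Jacobi identity,
\begin{align*}
\ip{[y,z]}{B} &= \ip{[y,z]}{[v,w]} + \ip{[y,X_v]}{[z,X_w]} - \ip{[z,X_v]}{[y,X_w]} \\
&= -\ip{R(v,w)y}{z} - \ip{[A_y,A_z]v}{w}.
\end{align*}
By the Ricci equation, the last expression equals $-\ip{R^\perp(v,w)y}{z}$, which vanishes because the
normal bundle is flat. Hence~\eqref{Isotropic} holds, and $\nu$ is abelian by
Proposition~\ref{Trichotomy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{biliotti} L.~Biliotti, {\em Coisotropic and polar actions on compact irreducible Hermitian
symmetric spaces}, Trans. Amer. Math. Soc. {\bf 358} (2006), 3003--3022.

\bibitem{bg} L.~Biliotti and A.~Gori, {\em Coisotropic and polar actions on complex Grassmannians}, Trans.
Amer. Math. Soc. {\bf 357} (2005), 1731--1751.

\bibitem{brueck} M.~Br\"uck, {\em Equifocal families in symmetric spaces of compact type}, J. Reine Angew.
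Math. {\bf 515} (1999), 73--95.

\bibitem{cm} D.~Collingwood and W.~McGovern, {\em Nilpotent orbits in semisimple Lie algebras}, Van Nostrand
Reinhold, 1993.

\bibitem{gorodski} C.~Gorodski, {\em Polar actions on compact symmetric spaces which admit a totally
geodesic principal orbit}, Geom. Dedicata {\bf 103} (2004), 193--204.

\bibitem{topics} C.~Gorodski, {\em Topics in polar actions}, arXiv:2208.03577.

\bibitem{hptt} E.~Heintze, R.~Palais, C.-L.~Terng and G.~Thorbergsson, {\em Hyperpolar actions on symmetric
spaces}, in: Geometry, topology and physics for Raoul Bott, International Press, 1995, 214--245.

\bibitem{helgason} S.~Helgason, {\em Differential geometry, Lie groups, and symmetric spaces}, Academic
Press, 1978.

\bibitem{k07} A.~Kollross, {\em Polar actions on symmetric spaces}, J. Differential Geom. {\bf 77} (2007),
425--482; arXiv:math/0506312.

\bibitem{k09} A.~Kollross, {\em Low cohomogeneity and polar actions on exceptional compact Lie groups},
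Transform. Groups {\bf 14} (2009), 387--415.

\bibitem{kl} A.~Kollross and A.~Lytchak, {\em Polar actions on symmetric spaces of higher rank}, Bull. Lond.
Math. Soc. {\bf 45} (2013), 341--350.

\bibitem{lr} X.~Liu and M.~Radeschi, {\em Polar foliations on symmetric spaces and mean curvature flow},
J. Reine Angew. Math. {\bf 791} (2022), 135--155.

\bibitem{lytchak} A.~Lytchak, {\em Polar foliations of symmetric spaces}, Geom. Funct. Anal. {\bf 24}
(2014), 1298--1315.

\bibitem{pt} R.~Palais and C.-L.~Terng, {\em A general theory of canonical forms}, Trans. Amer. Math. Soc.
{\bf 300} (1987), 771--789.

\bibitem{pth1} F.~Podest\`a and G.~Thorbergsson, {\em Polar actions on rank-one symmetric spaces},
J. Differential Geom. {\bf 53} (1999), 131--175.

\bibitem{pth2} F.~Podest\`a and G.~Thorbergsson, {\em Polar and coisotropic actions on K\"ahler manifolds},
Trans. Amer. Math. Soc. {\bf 354} (2002), 1759--1781.

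\bibitem{wiesendorf} S.~Wiesendorf, {\em Hyperpolarity of polar foliations of codimension two},
arXiv:2611.08480.

\bibitem{wilking} B.~Wilking, {\em A duality theorem for Riemannian foliations in nonnegative sectional
curvature}, Geom. Funct. Anal. {\bf 17} (2007), 1297--1320.

\end{thebibliography}

\end{document}
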